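# Rejuvenation and exact memory of a pinned domain wall, and the loss of memory by net motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study temperature cycles for an elastic line that is captured and released by dilute point defects with exponentially distributed depths. For any two temperatures below the mean depth, however close, we prove that in the dilute limit *rejuvenation is complete* and *memory is exact*. After cooling, the aged wall evolves like one that never aged. After re-heating, it returns to the very same defects, even if the cold stay was much longer than the initial aging. Neither a hierarchy of states nor temperature chaos is assumed. When the wall is driven, the same cycle wipes out the memory. In that case we obtain the memory dip in closed form: it fades and shifts as the cold excursion is extended.

## 1. Introduction

Many glassy magnets restart their aging when they are cooled (*rejuvenation*) and recover their former state when they are heated back (*memory*). Vincent, Dupuis, Alba, Hammann and Bouchaud [1] found both effects in a disordered ferromagnet (see also [2]). There the memory dip fades as the lowest temperature $T_d$ of the excursion decreases. They attributed rejuvenation and memory to reconformations of pinned walls, and the fading to the net motion of these walls. They left open the role of frustrated interactions and the origin of a shift of the dip with $T_d$.

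For walls, this scenario still rests on scaling arguments [3,4]. The two effects have been obtained in other settings:

- multilevel trap models, where the hierarchy is postulated [5];
- mean-field theory, spin-wave theory, and coarsening with imposed chaos [6];
- simulations of the Sinai model, of a diluted ferromagnet and of spin glasses [7,8].

For a pinned line, an early simulation did not find the spin-glass asymmetry between heating and cooling [9]. Its static temperature chaos has been studied both numerically and rigorously [10]. To our knowledge, rejuvenation and memory have not been derived from the kinetics of an extended wall in a quenched random medium. We give such a derivation, and then calculate the effect of net motion in the same model.

## 2. General features of the pinned wall

The wall is a line $h(y)$, $0\le y\le L$, with $h(0)=h(L)=0$. The defects $(y_i,h_i,E_i)$ form a Poisson process of intensity $\rho\,e^{-E}dy\,dh\,dE$. Depths $E$ are measured in units of their mean $T_g$, and $\langle\cdot\rangle$ denotes the average over $E$. As in the trap model [5], we write $x=T/T_g$ and take $x<1$.

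The state is the set $S$ of defects to which the wall is attached, its *pins*. As in the string model of dislocations [11], the pins cut the wall into free segments, of lengths $d_k$. We assume that the segments equilibrate between pinning events and that their stiffness is entropic. They are then standard Brownian bridges. A force $f$, in units of the stiffness, bows a segment of length $d$ by $f\xi(d-\xi)/2$ at distance $\xi$ from its end.

Let $p(B)$ be the probability density for the free wall to pass through the defects of a set $B$. Then $p_B(j)=p(B\cup j)/p(B)$ is the Gaussian density at defect $j$ of the wall pinned on $B$. In microscopic units the rates are

$$B\to B\cup j:\ \ p_B(j),\qquad\qquad B\to B\setminus i:\ \ 1/\tau_i=e^{-E_i/x}.\tag{1}$$

They obey detailed balance with the weights $W(B)=p(B)\prod_{i\in B}\tau_i$, which are those of a directed polymer in Lévy noise [12]. The capture rate does not depend on temperature, so memory cannot come from an overall slowing down.

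A region of size $\ell\times\sqrt\ell$ contains about $\rho\ell^{(3-x)/2}$ defects whose weight $\tau/\sqrt\ell$ exceeds one. We therefore define the *glass length* and the *glass time*

$$\ell^*(T)=\rho^{-2/(3-x)},\qquad t^*(T)=\sqrt{\ell^*(T)}.\tag{2}$$

We shall reveal the medium as the wall explores it. Given the history, the defects never yet captured are Poisson, with their intensity reduced by $e^{-X}$. Here $X(y,h)=\int_0^t p_{S_s}(y,h)\,ds$ is the *exposure*. First captures can thus be generated as follows. *Candidates* arrive at rate $\rho L$, with a uniform abscissa and an exponential depth. Each takes a height drawn from the current law of the wall, and is accepted with probability $e^{-X}$. In particular, *the depths of successively discovered defects are independent exponential variables*. Defects already discovered are recaptured according to (1).

Now start from $S=\emptyset$, with $f=0$ and a non-increasing temperature. Define $q(E,t)$ by $\dot q=1-q/\tau$ and $q(E,0)=0$, and set

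$$n=\rho\langle q\rangle,\qquad N=Ln,\qquad F_t(B)=p(B)\prod_{i\in B}q(E_i,t).\tag{3}$$

The *planted state* consists of Poisson pins of intensity $\rho e^{-E}q\,dy\,dE$, with heights read on a free Brownian bridge, added to an independent copy of the medium.

**Lemma 1.** *In every medium, the probability of the state $B$ satisfies $P_t(B)\le F_t(B)$. The joint law of pins and medium is at most $e^N$ times that of the planted state. The total variation distance between these two laws is at most*

$$(tN)^{1/2}\,[(N+1)/L]^{1/4}.\tag{4}$$

*Proof.* Applying the master operator $\mathcal L$ of (1) gives

$$\mathcal LF(B)=F(B)\Big[\sum_{i\in B}\Big(\frac1{q_i}-\frac1{\tau_i}\Big)-V(B)\Big]=\partial_tF-VF,\qquad V(B)=\sum_{j\notin B}p_B(j)\,\dot q_j .$$

Lifetimes never decrease, so $0\le\dot q\le1$ and $V\ge0$. Hence $F$ is a supersolution with the correct initial value, and $P\le F$. By the Mecke formula [13], $e^{-N}F$ averaged over the medium is exactly the planted state. This gives the second claim.

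The function $e^{-N}F$ solves the master equation with the source $(V-\dot N)e^{-N}F$. Since the evolution contracts the $L^1$ norm, the distance is at most the time integral of the planted mean of $|V-\dot N|$. Given the planted pins $B$, the Poisson sum $V$ has mean $\dot N$ and variance

$$\rho\langle\dot q^2\rangle\!\int\! p_B^2\,dy\,dh=\rho\langle\dot q^2\rangle\frac{\sqrt\pi}{2}\sum_k\sqrt{d_k}\ \le\ \dot N\sqrt{(|B|+1)/L}.$$

Jensen's inequality in $|B|$ and the Cauchy–Schwarz inequality in time give (4). ∎

The proof works for any distribution of depths. It also allows $m$ permanent clamps, with $N+1$ replaced by $N+m+1$.

At constant temperature $\langle e^{-s/\tau}\rangle\simeq\Gamma(1+x)s^{-x}$, so that

$$n(t)\simeq\rho\,\Gamma(1+x)\,t^{1-x}/(1-x).\tag{5}$$

For $N\ge1$ the square of (4) is of order $N(t/t^*)^{(3-x)/2}$. At early times the pins are therefore Poisson with density (5).

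For $t\ll t^*$, (5) gives the correct order of the pin density however long the wall is. Indeed, $\Pr(|S|=k)\le N^k/k!$ bounds the mean of $|S|$ by $C(N+1)$. The mean exposure of a candidate is then $O(t\sqrt{(N+1)/L})=o(1)$. Almost all candidates are accepted, so the mean of $|S|$ is also at least $(1-o(1))N$.

The susceptibility is the mean displacement per unit force. We compute it for $\omega\ll1$, to leading order in the fraction of pins that live no longer than about $1/\omega$. The slow pins act as clamps. A fast pin captured at time $s$ and position $\xi$ changes the area under its segment by $[f(s)-f(t)]\,\xi(d-\xi)\,d/4$. Summing over $\xi$ and $s$, with the survival probability $\Gamma(1+x)(t-s)^{-x}$, gives

$$\chi'\simeq\frac{\sum_kd_k^3}{12L},\qquad \chi''\simeq\frac{\sum_kd_k^4}{24L}\;\frac{\pi x\rho\,\omega^{x-1}}{2\sin(\pi x/2)}.\tag{6}$$

For many Poisson pins, $\chi'=1/(2n^2)$ and $\sum_k d_k^4/(24L)=n^{-3}$. Thus $\chi''$ relaxes downwards, and

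$$\frac{\chi''}{\chi'}\simeq\frac{\pi(1-x)}{\Gamma(x)\sin(\pi x/2)}\,(\omega t)^{-b},\qquad b=1-x .\tag{7}$$

The $\omega t$ scaling and the exponent of the trap model [5], used as a fit in [1], appear here in the loss angle. The next section does not rely on this expansion.

## 3. Comparing the aged wall with a freshly cooled wall

Fix $0<x_2<x_1<1$, constants $K,s>0$, and $0<\delta\le(x_1-x_2)/2$. Write $t_*=t^*(T_1)$. A wall of length $L=K\ell^*(T_1)$ starts with no pins and undergoes the following cycle at zero force:

1. It ages at $T_1$ for a time $t_1=st_*$, and ends with a set of pins $S_1$.
2. It is cooled linearly to $T_2$ in a short time $t_r=t_*^{1-\delta}$.
3. It stays at $T_2$ for a time $t_2$.
4. It is brought back to $T_1$ instantaneously.

The *reference run* is the same with $t_1=0$. The *record* of the cold stay is the full time course of the pin abscissas and of the displacement of the mean profile since the stay began. It determines the relaxation of the magnetization, its noise, and the susceptibilities (6).

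**Theorem.** *There is $\eta>0$, depending only on $x_1,x_2,\delta$, such that the following holds as $\rho\to0$, for all $t_2\le t_*^{1+\eta}$.*

*(a) Rejuvenation. The total variation distance between the disorder-averaged laws of the record in the aged and reference runs tends to zero.*

*(b) Memory. With probability tending to one, the set of pins is exactly $S_1$ at some instant within a time $t_*^{1-\eta}$ after re-heating.*

By the strong Markov property, the wall continues from the first such instant as if the cycle had not taken place. This holds for every observable and every later probe, although $t_2/t_1$ may diverge while the delay divided by $t_1$ vanishes.

The restart in (a) is a real relaxation. For $\delta=(x_1-x_2)/2$ one has $t_r\ll t^*(T_2)$, and between these two times the pin density of the reference run grows as $t^{1-x_2}$. Since $K$ and $s$ are arbitrary, the first stage may involve any fixed number of glass lengths and glass times.

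For the proof, write $t^*(T_2)=t_*^\alpha$ with $\alpha=(3-x_1)/(3-x_2)<1$, and set

$$\beta=\tfrac12\min\{\delta,(1-\alpha)(1-x_2)\},\qquad \eta=\tfrac12\beta(1-x_1),$$

$$\Delta=t_*^{1-\beta},\qquad \bar t=t_*^{1+\eta},\qquad \lambda=\ln t_*,\qquad \varepsilon=\rho L\Delta^{1-x_1}=Kt_*^{-2\eta}.$$

A defect is *deep* if its lifetime at $T_1$ exceeds $\Delta$, and *shallow* otherwise. "With high probability" means with probability tending to one.

At time $t_1$, the number $N_1=N(t_1)$ is bounded as $\rho\to0$. By Lemma 1, an event whose probability vanishes when the wall starts at $t_1$ from the planted state also has vanishing probability in the real run. To exclude such events, we may therefore use the planted state and begin the exploration afresh at $t_1$.

### *The cold wall is caged*

**Lemma 2.** *With high probability, no pin of $S_1$ is released until a time $\Delta$ after re-heating. Moreover, the number $J$ of other defects captured during the ramp and the stay satisfies*

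$$J\le\rho L\Delta,\tag{8}$$

*and none of them is deep.*

*Proof.* The mean number of planted pins with a lifetime below $t_*/\lambda$ at $T_1$ is $O(\lambda^{x_1-1})$. All other planted pins have lifetimes much longer than $t_r+\Delta$. At $T_2$ their lifetimes exceed $(t_*/\lambda)^{x_1/x_2}\gg\bar t$. This proves the first claim.

Next we bound the number of pins at the end of the stay, in the real run, by the fractional moment method [14]. Take $\theta=x_2$ and $\mu=(3-\theta)/2$. Lemma 1 gives $P\le\min(1,F)\le F^\theta$. Since $q\le\min(t,e^{E/x_2})$, we have $\langle q^\theta\rangle\le C\lambda$.

For $k$ pins, the Gaussian integral of $p(B)^\theta$ over the heights equals $C^k(d_0\cdots d_k/L)^{\mu-1}$. The Dirichlet integral over the ordered abscissas then yields

$$\Pr(|S|=k)\le\frac{\Gamma(\mu)\,(C\lambda\rho L^\mu)^k}{\Gamma((k+1)\mu)}\le\Big[C'\lambda\Big(\frac{L}{k\,\ell^*(T_2)}\Big)^{\mu}\Big]^k .$$

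With high probability, therefore, $|S|\le k_0=C''\lambda L/\ell^*(T_2)$.

This limits how many defects can have been discovered. In the planted run, the ramp brings $O(\rho Lt_r)\ll\rho L\Delta$ candidates. Each defect discovered during the stay has a first attachment time longer than $\bar t$ with probability at least $\bar t^{\,-x_2}/e$, independently of the others. Among the first $\rho L\Delta/2$ terms of this independent sequence, the number of such defects is binomial, with mean at least

$$\frac{\rho L\Delta\,\bar t^{\,-x_2}}{2e}=\frac{k_0}{2eC''\lambda}\;t_*^{(1-\alpha)(1-x_2)-\beta-x_2\eta}\gg k_0 .$$

Once discovered, all of them remain attached to the end of the stay. Hence the event that (8) fails while $|S|\le k_0$ has vanishing probability in the planted run, and so in the real run. This proves (8).

Finally, the probability that one of the first $\rho L\Delta$ discovered defects is deep is at most $\rho L\Delta^{1-x_1}=\varepsilon$. ∎

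### *Proof of memory*

We must show that the new pins all let go, although closely spaced pins favour each other's recapture.

Work in the planted run, on the events of Lemma 2. Consider the window of duration $\Delta$ that follows re-heating. Condition on the past, and on the arrival times, abscissas and depths of the candidates in the window. Let $D$ consist of these candidates and of the $J$ defects discovered since $t_1$.

For $i\in D$ put $a_i=\min(\tau_i,\Delta)$, with $\tau_i$ taken at $T_1$. For the pins of $S_1$ and the two ends of the wall put $a_i=\Delta$. Since $\langle\min(\tau,\Delta)\rangle\le\Delta^{1-x_1}/(1-x_1)$, the bound (8) gives

$$\zeta=\sum_{i\in D}a_i=O(\varepsilon\Delta)\quad\text{in probability}.\tag{9}$$

A defect at distances $d$ and $d'$ from the neighbouring pins is captured at a rate at most $(1/d+1/d')^{1/2}\le d^{-1/2}+d'^{-1/2}$. Let $m_i$ be the mean time for which $i$ is attached during the window. Each attachment contributes at most $a_i$ on average, and all attachments after the first are recaptures. Therefore

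$$m_i\le a_i\Big(1+\sum_{j\ne i}|y_i-y_j|^{-1/2}\,m_j\Big).\tag{10}$$

This holds trivially for $S_1$ and the ends. With $v_i=m_i/\sqrt{a_i}$, it reads $v\le\sqrt a+Mv$, where $M_{ij}^2=a_ia_j/|y_i-y_j|$ and $M_{ii}=0$.

To bound $\|M\|^2\le\sum M_{ij}^2$, enlarge $D$ to all the candidates that arrive between $t_1$ and the end of the window. Their $a_i$ sum to $O(\varepsilon\bar t\,)$. Their abscissas, like those of the planted pins, are independent and uniform. With high probability no two are closer than a fixed negative power of $t_*$. With this cutoff, $1/|y_i-y_j|$ has mean $O(\lambda/L)$. Thus, in probability,

$$\|M\|^2=O\big(\lambda(\varepsilon\bar t+\Delta)^2/L\big)=O(\lambda t_*^{-2\eta}).$$

When $\|M\|\le1/2$, (10) implies $\|v\|\le2\|\sqrt a\|$. Together with (9), this gives

$$\sum_{i\in D}m_i\le\sqrt\zeta\,\|v\|\le2\sqrt{\zeta\,[\zeta+(|S_1|+2)\Delta]}=o(\Delta).$$

By Markov's inequality, with high probability there is an instant in the window at which no member of $D$ is attached. The pins of $S_1$ are still in place, so the state is then exactly $S_1$. Since $\Delta\le t_*^{1-\eta}$, this proves (b). ∎

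### *Proof of rejuvenation*

By Lemma 2, from $t_1$ to the end of the stay we may treat the pins of $S_1$ as clamps and delete all other deep defects. The first stage could still show in three ways: through a correlation of $S_1$ with the shallow defects, through its heights, or through its abscissas.

*(i) Correlation with the shallow defects.* At $T_1$ write $P_t=W\phi_t$. The function $\phi_t$ evolves from $\mathbf 1_\emptyset$ under the self-adjoint semigroup on $L^2(W)$ with Dirichlet form

$$\mathcal E(\phi)=\sum_B\sum_{i\in B}\frac{W(B)}{\tau_i}\,[\phi(B)-\phi(B\setminus i)]^2 .$$

Let $g_t$ be the corresponding function in the medium stripped of its shallow defects. Extend it to all $B$ by ignoring shallow pins, and put $\psi=\phi-g$. A prime will restrict a sum to the sets $B$ that contain a shallow pin. The unprimed part of $\mathcal E(\psi,g)+(\psi,\dot g)$ vanishes by the equation for $g$. Hence

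$$\tfrac12\,\partial_t\|\psi\|^2=-\mathcal E(\psi)-\mathcal E'(\psi,g)-(\psi,\dot g)'\le\tfrac14\mathcal E'(g)+\|\psi\|\,\|\dot g\|',$$

and therefore

$$\|\psi_{t_1}\|\le\Big(\|g_0\|'^{\,2}+\tfrac12\int_0^{t_1}\mathcal E'(g)\,dt\Big)^{1/2}+\int_0^{t_1}\|\dot g\|'\,dt .\tag{11}$$

Average over the shallow defects. By the Mecke formula, each primed quadratic quantity in (11) becomes its value in the stripped medium, multiplied by

$$\exp\big(\rho L\langle\tau\mathbf 1_{\tau\le\Delta}\rangle\big)-1=O(\varepsilon).$$

In the stripped medium, $\|g_0\|=1$ and $\int\mathcal E(g)\,dt\le1/2$. The spectral theorem gives $\|\dot g_t\|\le\min(1/t,\|\dot g_0\|)$. Here $\|\dot g_0\|\le1+\sum_jp_\emptyset(j)$, whose mean is at most $1+\rho L$. The mean of (11) is thus $O(\lambda\sqrt\varepsilon)\to0$.

The sets whose lifetimes are all below $zt_*$ have a bounded mean $W$-mass for fixed $z$. By Lemma 1, the other sets have probability $O(z^{-x_1})$. Apply the Cauchy–Schwarz inequality to the former, and then let $z\to\infty$. The law of $S_1$ given the medium is seen to be close in total variation to its law in the stripped medium. We may therefore take $S_1$ to be independent of the shallow defects.

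*(ii) Heights.* Shear the wall and the medium together, by a function of $y$ that is linear between clamps. This preserves the rates, the Poisson law and the record; it is the statistical tilt symmetry [15]. We may thus redraw the heights of $S_1$ from a free Brownian bridge.

*(iii) Abscissas.* Define $x_2<x'<x''<x_1$ by

$$(1-\delta)x'=x_1-\tfrac43\delta,\qquad(1-\delta)x''=x_1-\tfrac76\delta .$$

Apply Lemma 1, with clamps, to the ramp up to the moment when $x=x'$. At that moment $N\le C\rho Lt_r^{1-x'}=O(t_*^{\delta/3})$, so the square of (4) is $O(t_*^{-\delta/2})$. Both runs are then close to the same planted state, except that in the aged run the bridge also carries the clamps.

Call *anchors* the planted pins deeper than $x''\ln t_r$. Their lifetimes exceed $t_r$ while $x$ goes from $x''$ to $x'$, which takes a fixed fraction of the ramp. Their mean number is therefore

$$N_a\ge c\,\rho L\,t_r^{1-x''}=cK\,t_*^{\delta/6}\to\infty .$$

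Deleting the deep defects does not affect this estimate, because $x_1\beta<7\delta/6$.

For the rest of the ramp, the lifetime of an anchor exceeds $t_r^{x''/x'}\gg t_r$. At $T_2$ it exceeds $t_r^{x''/x_2}\gg\bar t$. With high probability, the record is thus unchanged if we turn the $O(1)$ clamps into anchors, with independent depths drawn from the law of the anchors.

It remains to compare a uniform Poisson set of mean $N_a$ with the same set enlarged by the abscissas of $S_1$. By Lemma 1, these abscissas have a density $\Phi\le e^{N_1}$ with respect to a Poisson set of mean $N_1$. The density of the union with respect to a Poisson set of mean $N_1+N_a$ is the average of $\Phi$ over thinnings, which retain each point with probability $\kappa=N_1/(N_1+N_a)$.

This averaging multiplies the squared norm of the $k$-th term of the Poisson chaos expansion [13] by $\kappa^k$. The density of the union therefore has variance at most $\kappa e^{N_1}\to0$. Lastly, Poisson sets of means $N_a$ and $N_1+N_a$ are at distance $O(N_1/\sqrt{N_a})\to0$.

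The two runs can thus be coupled to coincide, with high probability, from the moment $x=x'$ to the end of the stay. This proves (a). ∎

## 4. Aging of a moving wall: a fading and shifting memory

The absence of a force during the stay was used only to establish (8). Both parts of the theorem hold under any probe or drive, applied during the stay, for which (8) remains true with high probability. The quantity $J/(\rho L)$ is the width of the medium that the wall has explored. Net motion is therefore harmless while this width stays below $\Delta$, a small fraction of the roughness $\sqrt{\ell^*(T_1)}$.

We now turn to fast net motion, and represent the pressure of domain growth by $f=\Lambda t$.

**Proposition.** *Fix $\rho$, $L$ and any temperature history of finite duration. As $\Lambda\to\infty$, the pin abscissas become Poisson, with density*

$$n(t)=\rho\int_0^tds\,\Big\langle\exp\Big(-\int_s^t\frac{dt'}{\tau(E,T(t'))}\Big)\Big\rangle .\tag{12}$$

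*Proof.* Consider the process in which every candidate is accepted and none is recaptured. It obeys (12). It has finitely many events, whose times and abscissas do not depend on $\Lambda$.

Between two events, the Gaussian law at an unpinned abscissa has a fixed variance and moves at speed $\Lambda dd'/2$, where $d,d'$ are the distances to the neighbouring pins. Any point at that abscissa receives an exposure of at most $2/(\Lambda dd')$. The sum of these exposures, over all intervals and candidates, bounds the conditional probability of a rejection or a recapture. It tends to zero almost surely, and dominated convergence completes the proof. ∎

The integrand of (12) increases with $s$. For the cycle of section 3, at all times after re-heating, it follows that

$$0\le(n-n_{\rm ref})/n_{\rm ref}\le t_1/t_2 .\tag{13}$$

A long cold stay, which leaves the memory of a caged wall intact, thus wipes out that of a moving wall.

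Equation (12) also describes the continuous sweeps of [1]. Let $\Theta=(1-T_1/T)\ln t_e$ vary at the rate $1/t_e$, and measure time in units of $t_e$. The wall is cooled from large $\Theta$, held at $\Theta=0$ for a time $w$, cooled to $\Theta_d<0$ and re-heated. The reference curve has $w=0$.

A defect with release rate $\nu$ at $T_1$ has the rate $\nu\exp[\Theta(1-\ln\nu/\ln t_e)]$, which tends to $\nu e^\Theta$ for $\ln t_e\to\infty$. The law of $\nu$ is $x\,t_e^{-x}\nu^{x-1}d\nu$, with $x=x_1$. Integrating over $\nu$ gives

$$n(t)=n_0\int_{-\infty}^tds\,\Big(\int_s^te^{\Theta}dt'\Big)^{-x},\qquad n_0=\rho\,\Gamma(1+x)\,t_e^{1-x}.\tag{14}$$

Put $u=e^\Theta$ and $u_d=e^{\Theta_d}$. The reference curves are

$$\frac{n_{\rm cool}}{n_0}=\int_u^\infty\frac{dv}{v\,(v-u)^x}=\frac{\pi u^{-x}}{\sin\pi x},$$

$$\frac{n_{\rm heat}}{n_0}=\int_{u_d}^u\frac{dv}{v\,(u-v)^x}+\int_{u_d}^\infty\frac{dv}{v\,(u+v-2u_d)^x}\simeq u^{-x}\,[2(\Theta-\Theta_d)+c].\tag{15}$$

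The last form holds for $u_d\ll u$, with $c=\int_0^1[(1-v)^{-x}+(1-v)^{x-1}-2]\,dv/v$. Since $\chi''\propto n^{-3}$, the loss is lower for slower sweeps, and lower on heating than on cooling. Both trends appear in [1], although there the heating curve did not depend on the rate.

Let $U$ be the integral of $e^\Theta$ since the end of the stop. The pins captured during and before the stop contribute to $n/n_0$ the amount

$$\int_0^w(U+s)^{-x}ds+\int_1^\infty(U+w+v-1)^{-x}\,\frac{dv}{v}.$$

Differentiating in $w$ and integrating by parts in $v$ gives the excess over the reference:

$$n-n_{\rm ref}=n_0\int_0^wds\int_1^\infty\frac{dv}{v^2}\,(U+s+v-1)^{-x}.\tag{16}$$

The dip is $\chi''/\chi''_{\rm ref}=(1+R)^{-3}$, where $R=(n-n_{\rm ref})/n_{\rm ref}$.

When cooling resumes, $U=1-u$ and $R=O(e^{x\Theta})$: *the curve merges with the reference*. On heating, $U=1+u-2u_d$. For a large excursion,

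$$R\simeq\frac{G(u)}{2(\Theta-\Theta_d)+c},\qquad G(u)=\int_0^wds\int_1^\infty\frac{dv}{v^2}\Big(1+\frac{s+v}{u}\Big)^{-x}.\tag{17}$$

The function $G$ increases from $0$ to $w$, so the dip has a steep cold flank and a long warm one. Lowering $\Theta_d$ multiplies (17) by a factor that is smaller than one and increases with $\Theta$. *The dip therefore fades, and its position moves to higher temperature.*

For large $u$ one has $uG'/G\simeq x\Theta e^{-\Theta}$. At the maximum of $R$ this must equal $1/(\Theta-\Theta_d+c/2)$. As $|\Theta_d|\to\infty$,

$$R_{\max}\simeq\frac{w}{2|\Theta_d|},\qquad\Theta_{\max}=\ln|\Theta_d|+\ln\ln|\Theta_d|+O(1).\tag{18}$$

The first expression is the duration of the stop divided by that of the cold excursion. For $\ln t_e\approx30$ and $T_1=66.6$ K, one unit of $\Theta$ is about 2 K. This is the scale of the shortest excursion in [1], for which the memory was best preserved.

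## 5. Conclusions

A single elastic line among independent defects shows complete rejuvenation together with exact memory. Frustrated exchange interactions are not needed. On cooling, the few pins that carry the memory are hidden among many new ones. The new pins also cage the wall, which cannot find other deep defects before they release it on re-heating.

Net motion defeats this caging. It produces both the fading of the memory proposed in [1] and a shift of the dip with $T_d$. In our model the old pins survive the motion and are merely outnumbered. This can be tested: by (16), the difference $\chi''^{-1/3}-\chi_{\rm ref}''^{-1/3}$ measured on heating should become independent of $T_d$. It would keep decreasing if the wall were torn from its old pins, a process that (1) does not include.

The theorem concerns a one-dimensional wall with dilute defects and fast elastic modes, and does not settle the corresponding question for spin glasses. The susceptibilities are leading-order expressions, and the dip is calculated for fast motion only. We have not fitted any data, so the sign and size of the shift in (18) are predictions.

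## References

[1] E. Vincent, V. Dupuis, M. Alba, J. Hammann and J.-P. Bouchaud, *Europhys. Lett.* **50** (2000) 674.

[2] V. Dupuis, E. Vincent, M. Alba and J. Hammann, cond-mat/0203132.

[3] L. Balents, J.-P. Bouchaud and M. Mézard, *J. Phys. I* **6** (1996) 1007.

[4] J.-P. Bouchaud, V. Dupuis, J. Hammann and E. Vincent, *Phys. Rev. B* **65** (2001) 024439.

[5] J.-P. Bouchaud, *J. Phys. I* **2** (1992) 1705; J.-P. Bouchaud and D. S. Dean, *J. Phys. I* **5** (1995) 265; M. Sasaki and K. Nemoto, *J. Phys. Soc. Jpn.* **69** (2000) 2283.

[6] L. F. Cugliandolo and J. Kurchan, *Phys. Rev. B* **60** (1999) 922; L. Berthier and P. C. W. Holdsworth, *Europhys. Lett.* **58** (2002) 35; H. Yoshino, A. Lemaître and J.-P. Bouchaud, *Eur. Phys. J. B* **20** (2001) 367.

[7] M. Sales, J.-P. Bouchaud and F. Ritort, cond-mat/0207273; S. Jiménez, V. Martín-Mayor and S. Pérez-Gaviro, cond-mat/0406345.

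[8] M. Sasaki and O. C. Martin, *Phys. Rev. Lett.* **91** (2003) 097201; M. Baity-Jesi *et al.*, *Nature Phys.* **19** (2023) 978.

[9] A. Barrat, cond-mat/9701021.

[10] M. Sales and H. Yoshino, cond-mat/0203371; S. Ganguly, V. Ginsburg and Z. Himwich, arXiv:2607.18194.

[11] A. Granato and K. Lücke, *J. Appl. Phys.* **27** (1956) 583; L. J. Teutonico, A. V. Granato and K. Lücke, *J. Appl. Phys.* **35** (1964) 220.

[12] Q. Berger and H. Lacoin, arXiv:2007.06484.

[13] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), chapters 4 and 18.

[14] B. Derrida, G. Giacomin, H. Lacoin and F. L. Toninelli, *Commun. Math. Phys.* **287** (2009) 867.

[15] U. Schulz, J. Villain, E. Brézin and H. Orland, *J. Stat. Phys.* **51** (1988) 1.
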